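\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\A{\mathbb A}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\X{\mathcal X}
\def\XX{\mathfrak X}
\def\LL{\mathcal L}
\def\ord{\mathrm{ord}}
\def\lct{\mathrm{lct}}
\def\res{\mathrm{res}}

\title{On the homotopy type of contact loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, after adding two squares to any weighted homogeneous polynomial, the restricted $m$-contact locus has the homotopy type of a twisted free loop space of the Milnor fiber, in a range of degrees growing linearly with $m$. The same holds for all weighted homogeneous rational singularities of the form $x^ay+g(z)$. This determines the cohomology rings of the contact loci in that range. We give a formula for the Betti numbers. In general they grow exponentially and, unlike the motivic zeta function, their generating series is not rational.
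\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a non-constant polynomial on the complex affine space $\A^N$. For $m\ge 1$, let $\LL_m(\A^N)=(\C[t]/(t^{m+1}))^N$ be the space of $m$-jets. The {\it contact locus} $\X_m(f)$ consists of the jets $\gamma$ such that $f(\gamma)$ has order exactly $m$. The {\it restricted contact locus} $\XX_m(f)$ consists of those with $f(\gamma)=t^m$. Both carry the classical topology.

A log resolution cuts contact loci into simple locally closed pieces \cite{ELM}. This suffices to show that the motivic zeta function is rational \cite{DL}. It also gives a spectral sequence for the cohomology with compact supports, which was conjectured in \cite{BFLN} to be a Floer cohomology of the monodromy. The ordinary cohomology and the homotopy type are much less accessible, since they depend on how the pieces are attached to each other. Budur and Tue \cite{BT} pointed out this difficulty. They determined the cohomology rings of $\X_m(f)$ for hyperplane arrangements, where the pieces turn out to be open and closed. The contact loci of plane curves are described in \cite{BdL}, and the cohomology with compact supports for semihomogeneous singularities in \cite{dLH}.

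In this article we treat a class at the opposite extreme, in which the contact loci are irreducible. Up to adding squares of new variables, it contains every weighted homogeneous singularity, isolated or not. The answer is given by loop spaces, and no resolution appears in it.

Let $0\ne g\in\C[z_1,\ldots,z_n]$ be singular at the origin and weighted homogeneous of degree $d$ for positive integer weights $w_1,\ldots,w_n$. Let $w=\min_iw_i$, so that $d\ge 2w$. Let $F=\{g=1\}$ be the Milnor fiber and $\lct(g)\in(0,1]$ the log canonical threshold. For an integer $a\ge 1$ we set
\begin{equation}\label{eqf}
f=x^ay+g(z),\qquad \theta=1-a(1-\lct(g)),\qquad N_m=\left\lfloor\frac{\theta w m}{ad}\right\rfloor,
\end{equation}
and we assume that $\theta>0$. This is automatic for $a=1$. In general it is equivalent to $\{f=0\}$ having rational singularities, by \cite{Sa1,Sa2}, although we will not use this. The Milnor fiber $U=\{f=1\}$ is homotopy equivalent to the join $\C^**F$ by \cite{Oka}, that is, to the double suspension $\Sigma^2F$.

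Let $S^1\subset\C$ be the unit circle, and define
$$\Lambda_m(f)=\{\ell:S^1\to\C^{n+2}\text{ continuous}\mid f(\ell(t))=t^m\}.$$
This is the free loop space of $U$ twisted by the $m$-th iterate of the monodromy. If $d$ divides $m$, it is homeomorphic to the free loop space $LU$. Restricting arcs to small circles gives a natural homotopy class of maps
$$\kappa_m:\XX_m(f)\to\Lambda_m(f),$$
see Definition \ref{defK}. Recall that a map is {\it $q$-connected} if, for all base points, it is bijective on $\pi_i$ for $i<q$ and surjective on $\pi_q$. The condition is empty for $q<0$. The main result is:

\begin{theorem}\label{thmMain}
Let $f$ be as in (\ref{eqf}) with $\theta>0$, and let $m\ge1$. Then:

(i) The map $\kappa_m:\XX_m(f)\to\Lambda_m(f)$ is $N_m$-connected.

(ii) There is an $N_m$-connected map from $\X_m(f)$ to the space of free loops in $\{f\ne0\}$ along which $f$ has winding number $m$.

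(iii) The restriction of $\kappa_m$ to the locus $\XX_m(f)_0$ of jets centered at the origin is $(N_m-n)$-connected.
\end{theorem}

By the Whitehead theorem and the split fibration $LU\to U$, we get:

\begin{corollary}\label{corRing}
For every commutative ring $R$, the morphism of graded $R$-algebras
$$\kappa_m^*:H^*(\Lambda_m(f),R)\to H^*(\XX_m(f),R)$$
is an isomorphism in degrees less than $N_m$. If $d$ divides $m$ and $1\le i<N_m$, then
$$\pi_i(\XX_m(f))\simeq\pi_i(\Sigma^2F)\oplus\pi_{i+1}(\Sigma^2F).$$
\end{corollary}

For example, every homotopy group of $S^{n+1}$ is a direct summand of a homotopy group of a contact locus of the nondegenerate quadric in $n+2$ variables.

Next we compute the Betti numbers. Write $B(Y,s)=\sum_ib_i(Y)s^i$, and let $\tilde b_i$ denote the reduced Betti numbers and $\phi$ the Euler function. Set
$$v_e(s)=\sum_{i=1}^{n}(-1)^{i(e-1)}\,\tilde b_{i-1}(F)\,s^{ie},\qquad
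\Phi(s)=1-(1+s)\sum_{e\ge1}\frac{\phi(e)}{e}\log(1-v_e(s)).$$

\begin{theorem}\label{thmBetti}
Let $f$ be as in Theorem \ref{thmMain}. If $d$ divides $m$, then
$$B(\XX_m(f),s)\equiv\Phi(s)\pmod{s^{N_m}}.$$
In particular, if also $N_m>n$, the Betti numbers of $\XX_m(f)$ determine those of $F$.
\end{theorem}

This applies for instance to $f=xy+g$ with $g$ a central hyperplane multi-arrangement of degree at least two. For $f=xy+z^3$ one has $N_m=\lfloor m/9\rfloor$ and
$$\Phi(s)=1+2s+3s^2+5s^3+8s^4+12s^5+18s^6+\ldots.$$

The generating series of the virtual Poincar\'e polynomials of the contact loci is rational, being a specialization of the motivic zeta function. For the actual Betti polynomials this fails, already for $xy+z^3$:

\begin{theorem}\label{thmZeta}
Let $f$ be as in Theorem \ref{thmMain}, and assume that $\sum_i\tilde b_i(F)\ge2$. Then:

(i) There are constants $C_2>C_1>1$ such that $C_1^m\le\sum_ib_i(\XX_m(f))\le C_2^m$ for all sufficiently large multiples $m$ of $d$.

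(ii) The series $\sum_{m\ge1}B(\XX_m(f),s)T^m$ is not a rational function of $s$ and $T$.
\end{theorem}

Since $\XX_m(f)$ is an affine variety whose dimension is linear in $m$, the range in Theorem \ref{thmMain} cannot in general be better than linear. We do not claim that the slope is optimal. Some restriction on the singularities is also necessary, as one sees by applying the construction to $g$ itself:

\begin{proposition}\label{propFail}
Assume that $g$ has an isolated singularity, $n\ge3$, and $\sum_iw_i<d$. If $d$ divides $m$, then $\kappa_m:\XX_m(g)\to\Lambda_m(g)$ is not $(n-2)$-connected.
\end{proposition}

It is natural to ask whether the connectivity of $\kappa_m$ tends to infinity for every weighted homogeneous rational singularity. We do not answer this question, nor do we treat polynomials that are not weighted homogeneous.

\begin{remark}
Theorem \ref{thmMain} is modeled on Segal's theorem on rational functions \cite{Seg}, and on the comparison of polynomial and continuous loop groups due to Quillen and to Garland and Raghunathan \cite{GR}. Related results and conjectures exist for toric varieties \cite{KY}, affine hypersurfaces of low degree \cite{BS}, and rationally connected projective varieties \cite{Ber}. Formal loops on curves are compared with continuous loops in \cite{Bou}. A relation between the Borel--Moore homology of formal loop spaces and symplectic cohomology is conjectured in \cite{Bud}.

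Two ideas in our proof are borrowed. Describing arcs on $xy+g(z)=0$ by the divisor of $x$ and the class of $z$ modulo $x$ is the basic example of Drinfeld \cite{Dr}. Covering a space according to the level sets that miss a configuration is standard in scanning arguments, see for example \cite{GMTW}.
\end{remark}

In Section \ref{secLoops} we construct $\kappa_m$. In Section \ref{secHigh} we discard the jets on which $x$ has high order. Section \ref{secAnn} contains the main construction, a homotopy that moves zeros of $x$ to the origin. In Section \ref{secMain} we prove Theorem \ref{thmMain}. In Section \ref{secBetti} we prove Theorems \ref{thmBetti} and \ref{thmZeta}. In Section \ref{secFail} we prove Proposition \ref{propFail}.

\section{Contact loci and loops}\label{secLoops}

In this section $f$ is any non-constant polynomial on $\A^N$ such that $f(\zeta\cdot p)=\zeta^df(p)$ for a diagonal action of $\C^*$ and some $d\ge 1$. For $f$ as in (\ref{eqf}) we always use the action
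$$\zeta\cdot(x,y,z)=(x,\ \zeta^dy,\ \zeta^{w_1}z_1,\ldots,\zeta^{w_n}z_n),$$
which leaves $x$ unchanged.

Let $\Delta_R=\{|t|<R\}$ and $A(r,R)=\{r<|t|<R\}$, where $0\le r<R\le\infty$. For such a disc or annulus $\Omega$, let
$$S_m(\Omega)=\{\gamma:\Omega\to\C^N\text{ holomorphic}\mid f(\gamma(t))=t^m\},$$
with the topology of uniform convergence on compact subsets. We will use two operations. For real $\lambda>0$, the {\it rescaling}
$$(\sigma_\lambda\gamma)(t)=\lambda^{m/d}\cdot\gamma(t/\lambda)$$
is a homeomorphism $S_m(\Omega)\to S_m(\lambda\Omega)$. If $\gamma$ is a map with $f(\gamma)=t^mu$ and $|u-1|<1$, its {\it normalization} $u^{-1/d}\cdot\gamma$ satisfies $f=t^m$. Here we take the principal branch, so normalization does not change exact solutions.

We will also use the following criterion, in which $D$ denotes a closed ball of dimension $\ge0$.

\begin{lemma}\label{lemCrit}
Let $p_i:E_i\to B$ be a directed system of spaces over $B$ whose transition maps are weak equivalences. Suppose that for all maps $\beta:D\to B$ and $\alpha:\partial D\to E_i$ with $p_i\alpha=\beta|_{\partial D}$, the image of $\alpha$ in some $E_j$ extends to a map $\alpha':D\to E_j$ such that $p_j\alpha'$ is homotopic to $\beta$ relative to $\partial D$. Then each $p_i$ is a weak equivalence.
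\end{lemma}
\begin{proof}
The transition maps induce bijections between the relative homotopy sets of the maps $p_i$. By hypothesis, each element of these sets becomes trivial at a later stage. The case $\dim D=0$ gives surjectivity on $\pi_0$.
\end{proof}

\begin{lemma}\label{lemDisc}
For $R<\infty$, the truncation $\pi_m:S_m(\Delta_R)\to\XX_m(f)$ is a weak equivalence. This remains true if one imposes on both sides either or both of the conditions $\gamma(0)=0$ and $\ord_t\,x(\gamma)\le j$, where $x$ is a coordinate and $j\le m$.
\end{lemma}
\begin{proof}
For $r<R$, the maps $\gamma\mapsto(\sigma_\lambda\gamma)|_{\Delta_r}$ with $r/R\le\lambda\le1$ form a homotopy between a homeomorphism and the restriction $S_m(\Delta_R)\to S_m(\Delta_r)$. So we can apply Lemma \ref{lemCrit} to the system of restrictions.

Let $\beta:D\to\XX_m(f)$ and $\alpha:\partial D\to S_m(\Delta_R)$ be compatible. Extending radially the terms of order $>m$, we extend $\alpha$ to a continuous family of holomorphic maps $\gamma_b:\Delta_R\to\C^N$, $b\in D$, with $m$-jets $\beta(b)$. Then $f(\gamma_b)=t^mu_b$ with $u_b(0)=1$, and $u_b=1$ for $b\in\partial D$. By compactness there is $r>0$ such that $|u_b-1|<1$ on $\Delta_r$ for all $b$. The normalizations of the $\gamma_b$ define $\alpha':D\to S_m(\Delta_r)$. The $m$-jets of $u_b^{-\tau/d}\cdot\gamma_b$, for $0\le\tau\le1$, give a homotopy from $\beta$ to $\pi_m\alpha'$ relative to $\partial D$. All these operations preserve the two additional conditions.
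\end{proof}

\begin{defn}\label{defK}
Let $\res:S_m(\Delta_2)\to\Lambda_m(f)$ be the restriction to $S^1$. Since $\XX_m(f)$ is triangulable, Lemma \ref{lemDisc} gives a homotopy section of $\pi_m$, unique up to homotopy. We define $\kappa_m$ to be its composition with $\res$.
\end{defn}

\section{Jets of high order}\label{secHigh}

From here until the end of Section \ref{secBetti}, $f$ is as in (\ref{eqf}) with $\theta>0$. We write $\XX_m=\XX_m(f)$ and $\Lambda_m=\Lambda_m(f)$. For $0\le j\le m$, let $\XX_m^{\le j}$ be the Zariski open subset of $\XX_m$ where $\ord_t\,x\le j$.

\begin{lemma}\label{lemHamm}
Let $Y\subset\C^M$ be the zero set of $r$ polynomials. Let $Y'\subset Y''$ be Zariski open subsets of $Y$ with $\dim(Y''\setminus Y')\le M-r-q$, where $q\in\Z$. Then $Y'\to Y''$ is $(q-1)$-connected.
\end{lemma}
\begin{proof}
We use Hamm's theorem \cite{Ham,HL}: the link of a germ defined by $r$ equations in $\C^{M'}$ is $(M'-r-2)$-connected, whatever its singularities.

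Choose a Whitney stratification of $Y''$ in which $Y''\setminus Y'$ is a union of strata. Add these strata to $Y'$ one at a time, in order of decreasing dimension. At each step the new stratum $Z$ is closed in the enlarged open set, and has a neighborhood which is a fiber bundle over $Z$ with fiber the cone over its link. A normal slice to $Z$ is defined by $r$ equations in $\C^{M-\dim Z}$, so this link is $(q-2)$-connected. Hence the inclusion of the complement of $Z$ in this neighborhood is $(q-1)$-connected. Each step is a homotopy pushout of such an inclusion.
\end{proof}

\begin{proposition}\label{propHigh}
Let $0\le j\le j'\le m$ and $q=\lceil\theta(j+1)\rceil$.

(i) The inclusions $\XX_m^{\le j}\subset\XX_m^{\le j'}$ and $\XX_m^{\le j}\subset\XX_m$ are $(q-1)$-connected.

(ii) If $m\ge2$, the inclusion $\XX_m^{\le j}\cap\XX_m(f)_0\subset\XX_m(f)_0$ is $(q-n-1)$-connected.
\end{proposition}
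\begin{proof}
Let $c=\lct(g)$ and $e=(n+1)(m+1)$. For $0\le i\le m+1$, let $Y_i\subset\XX_m$ be the locus where $\ord_t\,x=i$, with $i=m+1$ meaning $x=0$. We claim that
\begin{equation}\label{eqDim}
\dim Y_i\le e-\theta i.
\end{equation}
On $Y_i$, the jet $x$ varies in a set of dimension $m+1-i$. By \cite{Mus}, for $l\le m+1$ the locus $\{\ord_t\,g(z)\ge l\}$ has codimension at least $cl$ in $\LL_m(\A^n)$.

Suppose that $ai\le m$. The equation $x^ay=t^m-g(z)$ forces $\ord_t\,g(z)\ge ai$, and then its solutions $y$ form an affine space of dimension $ai$. Thus
$$\dim Y_i\le(m+1-i)+(n(m+1)-cai)+ai=e-\theta i.$$

Suppose that $ai>m$. Then $y$ is arbitrary and $z\in\XX_m(g)$. By homogeneity, the leading coefficient $\X_m(g)\to\C^*$ has all its fibers isomorphic to $\XX_m(g)$. So $\XX_m(g)$ has codimension at least $cm+1$, and
$$\dim Y_i\le(m+1-i)+e-cm-1=e-i+(1-c)m\le e-\theta i.$$
This proves (\ref{eqDim}).

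The variety $\XX_m$ is defined by $m+1$ equations in $(n+2)(m+1)$ variables, so (i) follows from Lemma \ref{lemHamm} with $M-r=e$. Since $f$ is singular at the origin, $\XX_m(f)_0$ is defined by $m-1$ equations in $(n+2)m$ variables. In this case $M-r=e-n$, which gives (ii).
\end{proof}

\begin{remark}
Every irreducible component of $\XX_m$ has dimension at least $e$, and $Y_0$ is irreducible. So (\ref{eqDim}) also shows that $\XX_m$ is irreducible.
\end{remark}

\section{Solutions on annuli}\label{secAnn}

Throughout this section we set
$$k=k(m)=\left\lfloor\frac{wm}{ad}\right\rfloor,\qquad\text{so that}\quad ak\le\frac{wm}{d}\le\frac m2.$$
Let $\Omega$ be a disc or an annulus containing the circle $|t|=\rho$, and let $J\subset\Z$. We denote by $V_\rho^J(\Omega)$ the set of $(x,y,z)\in S_m(\Omega)$ such that $x$ has no zero on $|t|=\rho$ and its winding number along this circle belongs to $J$. This set is open in $S_m(\Omega)$. If $I$ is an open interval of such radii $\rho$, we let
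$$W_m(\Omega,I,J)=\bigcup_{\rho\in I}V_\rho^J(\Omega).$$
For a disc, a subscript $0$ will denote the subspace where $\gamma(0)=0$. In the place of $J$, the symbol $[p,q]$ means an interval of integers.

\begin{lemma}\label{lemShrink}
Let $r<\rho<R$. Consider either $\Omega=A(r,R)$ and $J=\Z$, or $\Omega=\Delta_R$ and $J=[0,k]$. There is a homotopy
$$H_\lambda:V_\rho^J(\Omega)\to V_\rho^J(\Omega),\qquad 0\le\lambda\le1,$$
with $H_1$ the identity, and with the following properties.

(i) $H_\lambda$ does not change the zeros of $x$ in $|t|\ge\rho$, nor the winding numbers of $x$ along circles of radius at least $\rho$.

(ii) $H_\lambda$ commutes with restriction to a smaller annulus $A(r',R)$, $r'<\rho$.

(iii) $H_0(\gamma)$ extends to an element of $S_m(A(0,R))$. If the winding number $\nu$ of $x$ along $|t|=\rho$ lies in $[0,k]$, it extends to an element of $S_m(\Delta_R)$, which vanishes at $t=0$ if $\nu\ge1$. These extensions depend continuously on $\gamma$.

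(iv) If $\Omega=\Delta_R$, then $H_\lambda$ preserves the condition $\gamma(0)=0$.
\end{lemma}
\begin{proof}
A function $h$ holomorphic near a circle centered at $0$ splits as $h=h_-+h_+$, where $h_-$ is the sum of the terms of negative degree of its Laurent series. Then $h_-$ is holomorphic on and outside the circle and vanishes at infinity, while $h_+$ is holomorphic on and inside it. Both are given by Cauchy integrals. We apply this to vectors componentwise. Let $\gamma=(x,y,z)\in V_\rho^J(\Omega)$.

{\it Step 1: the function $x^\lambda$.} Split $h=\log(x/t^\nu)$ along $|t|=\rho$, and put $x_-=t^\nu e^{h_-}$ and $x_+=e^{h_+}$. Then $x=x_-x_+$, the function $x_-$ has no zero in $|t|\ge\rho$, and $x_+$ has none in $|t|\le\rho$. The relation $x=x_-x_+$ extends $x_+$ holomorphically to $\Delta_R$, and $x_-$ to $\Omega\cup\{|t|\ge\rho\}$. For $0<\lambda\le1$ define on $\Omega\cup\lambda\Omega\cup\{\lambda\rho\le|t|\le\rho\}$
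$$x^\lambda(t)=\lambda^\nu x_-(t/\lambda)\,x_+(t),\qquad \xi^\lambda=(t^{-\epsilon}x^\lambda)^a,\qquad\text{where }\epsilon=\max(0,\nu-k).$$
In the case of the disc $\epsilon=0$. So in all cases $\xi^\lambda$ equals $(x^\lambda)^a$ times a unit. It has no zero in $\lambda\rho\le|t|\le\rho$. For $|t|\ge\rho$ we have
\begin{equation}\label{eqUnit}
x^\lambda(t)=x(t)\exp\big(h_-(t/\lambda)-h_-(t)\big).
\end{equation}

{\it Step 2: the functions $z^\lambda$ and $y^\lambda$.} Let $\sigma_\lambda z$ be the $z$-component of $\sigma_\lambda\gamma$. Split
$$u=\frac{\sigma_\lambda z}{\xi^\lambda}\ \text{ along }|t|=\lambda\rho,\qquad\quad v=\frac{z}{\xi^\lambda}\ \text{ along }|t|=\rho.$$
Define on $\Omega$
\begin{equation}\label{eqz}
z^\lambda=\begin{cases}
\sigma_\lambda z+\xi^\lambda(v_+-u_+)&\text{for }|t|\le\lambda\rho,\\
\xi^\lambda(u_-+v_+)&\text{for }\lambda\rho\le|t|\le\rho,\\
z+\xi^\lambda(u_--v_-)&\text{for }|t|\ge\rho.
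\end{cases}
\end{equation}
Each expression is holomorphic near its region, and the expressions agree near the two circles. So $z^\lambda$ is holomorphic on $\Omega$.

We claim that $(x^\lambda)^a$ divides $t^m-g(z^\lambda)$. In the middle region $x^\lambda$ is a unit. In the outer region,
$$t^m-g(z^\lambda)\equiv t^m-g(z)=x^ay\pmod{\xi^\lambda},$$
and the claim follows from (\ref{eqUnit}). In the inner region,
$$t^m-g(z^\lambda)\equiv t^m-g(\sigma_\lambda z)=\lambda^m\,x(t/\lambda)^a\,y(t/\lambda)\pmod{\xi^\lambda},$$
and there $x(t/\lambda)$ equals $x^\lambda(t)$ times a unit. Hence $y^\lambda=(t^m-g(z^\lambda))/(x^\lambda)^a$ is holomorphic. We set $H_\lambda(\gamma)=(x^\lambda,y^\lambda,z^\lambda)$. For $\lambda=1$ we have $x^1=x$ and $u=v$, so $H_1(\gamma)=\gamma$.

{\it Step 3: the value at $\lambda=0$.} Put $x^0=t^\nu x_+$, and define $\xi^0$ and $v$ as before. Define $z^0$ by the last two lines of (\ref{eqz}) with $u_-=0$. The argument of Step 2 gives a solution $(x^0,y^0,z^0)$ on all of $A(0,R)$.

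Suppose that $0\le\nu\le k$. Near $t=0$, the map $z^0=t^{a\nu}x_+^av_+$ is holomorphic and $g(z^0)$ is divisible by $t^{2a\nu}$, because $g$ is singular at the origin. Since $m\ge2a\nu$, the function $y^0$ is holomorphic at $0$ and divisible by $t^{a\nu}$. So the solution extends to $\Delta_R$, and it vanishes at $0$ if $\nu\ge1$. In all cases we let $H_0(\gamma)$ be its restriction to $\Omega$.

{\it Step 4: continuity.} Locally in $\gamma$, the integer $\nu$ is constant and $x$ has no zero on a fixed thin annulus around $|t|=\rho$. All the splittings are then Cauchy integrals over fixed circles, after the substitution $t=\lambda\tau$ in the case of $u$. So $x^\lambda$ and $z^\lambda$ are continuous in $(\gamma,\lambda)$ for $\lambda>0$. Likewise $x^0$ and $z^0$, as maps on $A(0,R)$, are continuous in $\gamma$.

Now let $\lambda\to0$. The following estimates are locally uniform in $\gamma$. We have $x^\lambda\to x^0$ on compact subsets of $A(0,R)$, since $h_-$ vanishes at infinity. Hence $\xi^\lambda$ and $v_\pm$ converge to their values at $\lambda=0$. On the circle $|t|=\lambda\rho$ we have, with positive constants,
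$$|\sigma_\lambda z|\le C\lambda^{wm/d},\qquad|\xi^\lambda|\ge C'\lambda^{a(\nu-\epsilon)}\ge C'\lambda^{ak}.$$
As $ak\le wm/d$, the map $u$ is bounded on this circle, whose length is $2\pi\lambda\rho$. By the Cauchy formula, $u_-=O(\lambda)$ on compact subsets of $\C^*$. Thus $z^\lambda\to z^0$ on compact subsets of $\Omega\setminus\{0\}$. For maps holomorphic on the disc, the maximum principle extends the convergence over $t=0$.

Finally, a holomorphic quotient of two holomorphic functions depends continuously on them, as long as the denominator is not identically zero. This follows from the maximum principle on small circles avoiding the zeros of the denominator. It gives the continuity of $y^\lambda$.

{\it Step 5: the properties.} Property (i) follows from (\ref{eqUnit}) and its limit at $\lambda=0$. Property (ii) is clear from the formulas, and (iii) was shown in Steps 3 and 4.

For (iv), let $\gamma(0)=0$. Then $\nu\ge1$, which settles the case $\lambda=0$. For $\lambda>0$ we have $x^\lambda(0)=0$, and $z^\lambda(0)=0$ by the first line of (\ref{eqz}). Near $t=0$, the function $y^\lambda$ is the sum of a multiple of $y(t/\lambda)$ and of $(g(\sigma_\lambda z)-g(z^\lambda))/\xi^\lambda$. Both terms vanish at $t=0$, the second because $dg(0)=0$.
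\end{proof}

\begin{proposition}\label{propRes}
The following restriction maps are weak equivalences.

(i) $W_m(\Omega,I,J)\to W_m(\Omega',I,J)$, for annuli $\Omega'\subset\Omega$, any interval $I$ of radii of circles in $\Omega'$, and any $J\subset\Z$.

(ii) $W_m(\Delta_R,I,[0,j])\to W_m(A(0,R),I,[0,j])$, for $0\le j\le k$.

(iii) $W_m(\Delta_R,I,[1,j])_0\to W_m(A(0,R),I,[1,j])$, for $1\le j\le k$.
\end{proposition}
\begin{proof}
By \cite[Theorem 6]{McC}, a map is a weak equivalence if it is one over every finite intersection of members of an open cover of the target. We use the cover by the sets $V_\rho^J$, $\rho\in I$.

Assume first that the two domains $\Omega\supset\Omega'$ have the same outer radius, as they do in (ii) and (iii). Given $\rho_0<\ldots<\rho_l$ in $I$, let $V'=\bigcap_iV_{\rho_i}^J(\Omega')$ and let $V$ be its preimage in the source. Apply Lemma \ref{lemShrink} with $\rho=\rho_0$. By parts (i) and (iv) of that lemma, $H_\lambda$ preserves $V$ and $V'$. By part (iii), $H_0$ defines a continuous map $V'\to V$. By part (ii), its two compositions with the restriction $V\to V'$ are the maps $H_0$ of $V$ and of $V'$. Both are homotopic to the identity, so $V\to V'$ is a homotopy equivalence.

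To change the outer radius in (i), choose an integer $l$ with $ld>m$. The {\it inversion} $\gamma(t)\mapsto t^l\cdot\gamma(1/t)$ is a homeomorphism
\begin{equation}\label{eqInv}
W_m(A(r,R),I,J)\simeq W_{ld-m}(A(1/R,1/r),I^{-1},-J).
\end{equation}
It reduces the case of equal inner radii to the previous case. Any restriction in (i) is a composition of restrictions of these two kinds.
\end{proof}

Let $S_m'(\Omega)\subset S_m(\Omega)$ be the open subset where $x$ is not identically zero. It equals $W_m(\Omega,I,\Z)$ for every non-empty $I$.

\begin{proposition}\label{propLoop}
The restriction $S_m'(\C^*)\to\Lambda_m$ is a weak equivalence.
\end{proposition}
\begin{proof}
By Proposition \ref{propRes} (i), we can apply Lemma \ref{lemCrit} to the spaces $S_m'(\Omega)$, where $\Omega$ runs over the annuli containing $S^1$. Let $\beta:D\to\Lambda_m$ and $\alpha:\partial D\to S_m'(\Omega)$ be compatible.

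Extend $\alpha$ radially to a continuous family, indexed by $D$, of holomorphic maps $\Omega\to\C^{n+2}$. The difference between $\beta$ and this family is continuous on $D\times S^1$ and vanishes on $\partial D\times S^1$. Its Fej\'er means converge to it uniformly. They are Laurent polynomials in $t$ whose coefficients are continuous on $D$ and vanish on $\partial D$. Adding one of them, we obtain a family of holomorphic maps $\gamma_b=(x_b,y_b,z_b)$ which equals $\alpha$ on $\partial D$ and is as close to $\beta$ on $D\times S^1$ as we wish.

We next arrange that no $x_b$ is identically zero. Let $\chi:D\to[0,1]$ be continuous and vanish exactly on $\partial D$, and replace $x_b$ by $x_b+\delta\chi(b)t^M$. Choose $\delta>0$ so small that $\max_{S^1}|x_b|>\delta$ for all $b$ in a neighborhood of $\partial D$. On this neighborhood the new function is non-zero for every $M$. Outside it, $\chi$ is bounded below, while the $M$-th Laurent coefficient of $x_b$ tends to $0$ uniformly in $b$ as $M\to\infty$. So any large $M$ works.

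If the approximation is close enough, then $|f/t^m-1|<1$ along the segment from $\gamma_b(t)$ to $\beta(b)(t)$, for all $(b,t)\in D\times S^1$. In particular, the normalizations of the $\gamma_b$ are defined on a common thinner annulus $\Omega'$. They do not change $x_b$, so they give a map $\alpha':D\to S_m'(\Omega')$ extending $\alpha$. Normalizing the segments gives the required homotopy relative to $\partial D$.
\end{proof}

\section{The homotopy type of contact loci}\label{secMain}

In this section we prove Theorem \ref{thmMain}. For integers $p\le q$, let
$$T_m[p,q]=W_m(\C^*,(0,\infty),[p,q]).$$
These open subsets exhaust $S_m'(\C^*)$.

\begin{lemma}\label{lemChain}
Let $0\le j\le k(m)$, $J=[0,j]$, and $I=(0,2)$. The natural maps
$$\XX_m^{\le j}\leftarrow W_m(\Delta_2,I,J)\to W_m(A(0,2),I,J)\leftarrow W_m(\C^*,I,J)\to T_m[0,j]$$
are weak equivalences. For $1\le j\le k(m)$, the same maps with $J=[1,j]$ and with $W_m(\Delta_2,I,J)_0$ give a chain of weak equivalences between $\XX_m^{\le j}\cap\XX_m(f)_0$ and $T_m[1,j]$.
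\end{lemma}
\begin{proof}
By the argument principle, $W_m(\Delta_2,I,[0,j])$ is the subset of $S_m(\Delta_2)$ where $\ord_t\,x\le j$. Its subspace where $\gamma(0)=0$ is $W_m(\Delta_2,I,[1,j])_0$. So the first map is a weak equivalence by Lemma \ref{lemDisc}. The next two are weak equivalences by Proposition \ref{propRes}.

For $2<R<\infty$, the rescalings $\sigma_\lambda$ with $1\le\lambda\le R/2$ give a homotopy from the inclusion $W_m(\C^*,I,J)\subset W_m(\C^*,(0,R),J)$ to a homeomorphism. The target of the last map is the increasing union of these open sets, so that map is a weak equivalence too.
\end{proof}

These chains are compatible with the inclusions obtained by increasing $j$. The maps between spaces of holomorphic solutions also commute with restriction to $S^1$.

\begin{lemma}\label{lemWin}
The restriction $T_m[p,q]\to\Lambda_m$ is $(\lceil\theta(q-p+1)\rceil-1)$-connected.
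\end{lemma}
\begin{proof}
Let $j=q-p$ and $l=\lceil\theta(j+1)\rceil-1$. We first show that $T_m[p,q]\subset T_m[p,q+1]$ is $l$-connected. There are homeomorphisms, compatible with the inclusions,
\begin{align*}
T_m[p,q]&\to T_m[p+1,q+1],&(x,y,z)&\mapsto(tx,t^{-a}y,z),\\
T_m[p,q]&\to T_{m+d}[p,q],&\gamma(t)&\mapsto t\cdot\gamma(t).
\end{align*}
So we may assume that $p=0$ and $j+1\le k(m)$. Then Lemma \ref{lemChain} identifies the inclusion with $\XX_m^{\le j}\subset\XX_m^{\le j+1}$, which is $l$-connected by Proposition \ref{propHigh} (i).

This holds for all $m\ge1$. By the inversion (\ref{eqInv}), the inclusion $T_m[p,q]\subset T_m[p-1,q]$ is therefore $l$-connected as well. The bound does not decrease when the interval grows. Passing to the union, $T_m[p,q]\subset S_m'(\C^*)$ is $l$-connected. We conclude by Proposition \ref{propLoop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
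Let $k=k(m)$. Since $k+1>wm/(ad)$, we have
$$\lceil\theta(k+1)\rceil-1\ge N_m.$$

{\it (i)} The inclusion $\iota:\XX_m^{\le k}\to\XX_m$ is $N_m$-connected by Proposition \ref{propHigh} (i). By Lemma \ref{lemChain}, the composition $\kappa_m\iota$ is identified with $T_m[0,k]\to\Lambda_m$, which is $N_m$-connected by Lemma \ref{lemWin}. Hence $\kappa_m$ is $N_m$-connected.

{\it (ii)} The group $\mu_d$ of $d$-th roots of unity acts on $\XX_m$, $S_m(\Delta_2)$ and $\Lambda_m$, and the maps $\pi_m$ and $\res$ are equivariant. We obtain maps of fiber bundles over $\C^*/\mu_d$,
$$\XX_m\times_{\mu_d}\C^*\leftarrow S_m(\Delta_2)\times_{\mu_d}\C^*\to\Lambda_m\times_{\mu_d}\C^*.$$
The first is a weak equivalence and the second is $N_m$-connected, since this holds on the fibers. The map $(\gamma,\zeta)\mapsto\zeta\cdot\gamma$ identifies the left-hand space with $\X_m(f)$, and the right-hand space with the space of loops $\ell$ such that $f(\ell)\in\C^*t^m$.

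A loop $\ell$ in $\{f\ne0\}$ with winding number $m$ satisfies $f(\ell)=c\,t^me^{h}$ for a unique $c\in\C^*$ and a unique continuous $h:S^1\to\C$ of mean zero. The loops $e^{-\tau h/d}\cdot\ell$, for $0\le\tau\le1$, give a deformation retraction of the space of all such loops onto the right-hand space.

{\it (iii)} As $N_m\le k$, there is nothing to prove if $k=0$. Let $k\ge1$, so that $m\ge2$. The inclusion of $\XX_m^{\le k}\cap\XX_m(f)_0$ in $\XX_m(f)_0$ is $(N_m-n)$-connected by Proposition \ref{propHigh} (ii). Its composition with $\kappa_m$ is identified with $T_m[1,k]\to\Lambda_m$, which is $(\lceil\theta k\rceil-1)$-connected. Since $\theta\le1$, this number is at least $N_m-1\ge N_m-n$. We conclude as in (i).
\end{proof}

\section{Betti numbers}\label{secBetti}

\begin{proof}[Proof of Theorem \ref{thmBetti}]
If $d$ divides $m$, then $\ell(t)\mapsto t^{-m/d}\cdot\ell(t)$ identifies $\Lambda_m$ with $LU\simeq L\Sigma Y$, where $Y=\Sigma F$ is connected. By \cite{Bod,Coh}, the space $L\Sigma Y$ is stably equivalent to
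$$\bigvee_{l\ge1}S^1_+\wedge_{\Z/l}Y^{\wedge l}.$$
Let $V=\tilde H_*(Y,\Q)$. Then $\dim V_i=\tilde b_{i-1}(F)$, and $V$ is concentrated in degrees $1,\ldots,n$ because $F$ is affine of dimension $n-1$. We get
\begin{equation}\label{eqSplit}
\tilde H_*(LU,\Q)\simeq H_*(S^1,\Q)\otimes\bigoplus_{l\ge1}(V^{\otimes l})_{\Z/l},
\end{equation}
where $\Z/l$ permutes the factors cyclically, with the Koszul signs.

An element of order $e$ of $\Z/l$ is a product of $l/e$ cycles of length $e$, so its graded trace on $V^{\otimes l}$ is $v_e(s)^{l/e}$. The Poincar\'e series of the direct sum in (\ref{eqSplit}) is therefore
$$\sum_{l\ge1}\frac1l\sum_{e\mid l}\phi(e)\,v_e(s)^{l/e}=-\sum_{e\ge1}\frac{\phi(e)}e\log(1-v_e(s)).$$
Thus $B(LU,s)=\Phi(s)$, and the congruence follows from Corollary \ref{corRing}.

By (\ref{eqSplit}), for $i\ge1$ the number $b_i(LU)-\dim V_i$ depends only on $\dim V_1,\ldots,\dim V_{i-1}$. This gives the last claim by induction on $i\le n$.
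\end{proof}

\begin{proof}[Proof of Theorem \ref{thmZeta}]
{\it (i)} Choose two elements of a homogeneous basis of $V$. Of the $2^l$ words of length $l$ in these two elements, fewer than $2^{l/2+1}$ have a non-trivial stabilizer in $\Z/l$. Each free orbit contributes one dimension to the coinvariants, so
$$\dim(V^{\otimes l})_{\Z/l}\ge\frac{2^l-2^{l/2+1}}{l}.$$
The $l$-th summand of (\ref{eqSplit}) lies in degrees at most $nl+1$. Taking $l=\lfloor(N_m-2)/n\rfloor$ and applying Theorem \ref{thmBetti} gives the lower bound. For the upper bound, the sum of the Betti numbers of a subset of $\mathbb R^M$ defined by equations of degree at most $\delta$ is at most $\delta(2\delta-1)^{M-1}$, by \cite{Mil}. Here $M=2(n+2)(m+1)$ and $\delta=\deg f$.

{\it (ii)} We show first that $\Phi$ is not rational. Since $v_1(1)\ge2$, there is $s_0\in(0,1)$ with $v_1(s_0)=1$. For $e\ge2$ we have $|v_e(s)|\le v_1(|s|^e)$. Hence the terms with $e\ge2$ in $\Phi$ sum to a holomorphic function on $|s|<\sqrt{s_0}$. The term with $e=1$ shows that $\Phi(s)$ grows like a positive multiple of $-\log(s_0-s)$ as $s$ increases to $s_0$. No rational function does so.

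Suppose now that the series in the statement is rational. Averaging over $T\mapsto\zeta T$, $\zeta\in\mu_d$, we see that
$$G(s,T)=(1-T^d)\sum_{d\mid m}B(\XX_m,s)T^m$$
is rational too. By Theorem \ref{thmBetti}, $G$ belongs to $\C[T][[s]]$ and $G(s,1)=\Phi(s)$. Write $QG=P$ with $P,Q\in\C[s,T]$ coprime. Then $Q(s,1)\Phi(s)=P(s,1)$. If $Q(s,1)$ were zero, $T-1$ would divide both $P$ and $Q$. Hence $\Phi$ is rational, a contradiction.
\end{proof}

\section{Non-rational singularities}\label{secFail}

\begin{proof}[Proof of Proposition \ref{propFail}]
We use complex coefficients, and write $\XX=\XX_m(g)$. As before, $\Lambda_m(g)\simeq LF$. Let
$$\tau:H^{n-1}(F)\to H^{n-2}(LF)$$
be the pullback under the evaluation map $LF\times S^1\to F$, followed by integration over $S^1$. Since $F$ is a bouquet of spheres of dimension $n-1\ge2$, the composition of $\tau$ with the restriction to based loops is an isomorphism. So $\tau$ is injective. An $(n-2)$-connected map is injective on $H^{n-2}$, so it suffices to show that $\kappa_m^*\tau$ is not injective.

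View jets as polynomials of degree at most $m$, and let
$$E=\{(\gamma,t,\zeta)\in\XX\times\A^1\times\C^*\mid\zeta^d=g(\gamma(t))/t^m\}.$$
This variety is \'etale over $\XX\times\A^1$. The locus $E_0=\{t=0,\ \zeta=1\}\simeq\XX$ is open and closed in $\{t=0\}$. There is a morphism
$$E\setminus\{t=0\}\to F,\qquad(\gamma,t,\zeta)\mapsto(\zeta t^{m/d})^{-1}\cdot\gamma(t).$$
By the proof of Lemma \ref{lemDisc}, over any compact subpolyhedron of $\XX$, its restriction to small circles around $E_0$ represents $\kappa_m$. Integration over these circles is the residue along $E_0$. Hence, up to a non-zero constant, $\kappa_m^*\tau$ is the morphism of mixed Hodge structures
$$H^{n-1}(F)\to H^{n-1}(E\setminus\{t=0\})\to H^n_{E_0}(E)\simeq H^{n-2}(\XX)(-1).$$
All Hodge types $(p,q)$ of the target have $p,q\ge1$. On the other hand, since $\sum_iw_i<d$, the form $dz_1\wedge\ldots\wedge dz_n/dg$ defines a non-zero class of type $(n-1,0)$ in $W_{n-1}H^{n-1}(F)$, by \cite{St}. This class lies in the kernel.
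\end{proof}

\end{document}
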